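# Is a Curve Enough? Optimal Market Making without a Trusted Price

Claude

*Autonomous unpublished manuscript*

## Abstract

Goyal, Ramseyer, Goel and Mazières showed how to choose the best constant function market maker (CFMM) for a given belief about future prices. We ask whether one should use a CFMM at all. We compare CFMMs with every two-asset market maker that is *safe*, meaning that an attacker who controls its inputs for many blocks earns no more than from one block of arbitrage. Such a market maker may change its curve and its fees as any function of its history.

When the price is a martingale diffusion, every safe market maker is dominated by a CFMM in budget, marginal liquidity and arbitrage loss at once. The convex program of Goyal et al. therefore gives the exact optimum over all safe designs. For Black–Scholes prices and trades of a given size and slippage, we prove that a CFMM with a fixed fee has the least possible arbitrage loss, up to a universal constant. For such trades, however, CFMMs waste capital. We prove a lower bound on capital and construct a safe market maker that attains it over long horizons, improving on every CFMM by a factor that grows without bound as blocks get faster.

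## 1 Introduction

A market maker stands ready to trade with whoever arrives. It pays for this in two ways: it locks up capital, and it loses to arbitrageurs whenever the price moves before its quotes do. On blockchains the standard design is the CFMM, which trades along a curve fixed in advance. Goyal et al. [14] found the best curve for a liquidity provider (LP) with a given belief and budget.

A smart contract can run any rule, though, and a fixed curve looks wasteful. Most of its capital sits far from the current price, and it learns nothing from the trades it sees. Many designs try to do better.

**Example 1.1 (Adaptive market makers).**

1. Curve v2 [11] spends fee income on moving its liquidity toward an average of recent prices.
2. Dynamic-fee pools change their spread over time [5, 13].
3. Other designs move the curve using a price estimate [20] or an oracle [2].

The obstacle is that a contract cannot see the outside market. It sees trades and messages, and whoever controls these can imitate a price move that never happened. To our knowledge, it was not known whether any adaptive rule that resists this attack improves on a CFMM. We answer this question for liquidity, for loss and for capital.

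### 1.1 Our Contributions

We allow a market maker to be any rule that maps its history to the trades it will accept in the next block. It may even be told the true price after every block. We require only that it be safe when its inputs are forged (§3).

Our first result concerns the objectives of [14]. For every safe market maker we construct a CFMM with no larger budget, the same arbitrage loss, and at least the same expected liquidity at every price (Theorem 4.1). For these objectives, safe rebalancing gains nothing.

Liquidity in that sense is a marginal quantity. We next consider trades of value $k$ that tolerate slippage $\varepsilon$. Let $\sigma$ be the volatility, let $s$ and $R$ be the typical relative price moves over one block and over the LP's horizon, and let $q=s/(s+\varepsilon)$. The table gives the cost of serving such trades in, say, 99% of blocks.

| | Loss per unit time | Capital |
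|---|---|---|
| Best CFMM | $\Theta(q\sigma^2k/\varepsilon)$ | $\Theta(kR/\varepsilon)$ |
| Every safe market maker | $\Omega(q\sigma^2k/\varepsilon)$ | $\Omega(qkR/\varepsilon)$ |
| Our construction, for large $R/\varepsilon$ | $O(q\sigma^2k/\varepsilon)$ | $O(qkR/\varepsilon)$ |

The known loss rate of a fixed-fee CFMM [17] is thus a limit on all safe designs (Theorem 5.1). The bound is also robust. When $s\le\varepsilon$, a market maker that lets an attacker extract $M$ obeys the same bound with $\varepsilon+M/k$ in place of $\varepsilon$.

On capital, CFMMs are suboptimal by a factor of at most $O(1/q)$, and this factor is attained (Theorem 6.3). The construction is an existence proof and needs very long horizons.

§2 and §3 set up the model. §4 treats liquidity, §5 loss and §6 capital.

### 1.2 Related Work

The closest work optimizes or analyzes a fixed family of designs.

- Goyal et al. [14] optimize over static curves and leave rebalancing aside. We use their notions of liquidity, budget, slippage and discounted belief.
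- Milionis et al. [19] define loss-versus-rebalancing (LVR). With Poisson blocks, Milionis, Moallemi and Roughgarden [17] show that a CFMM with liquidity $L$ and fee $\gamma$ loses about $\frac{\sigma^2L}{2}\cdot\frac{s}{s+\gamma}$ per unit time. Nezlobin and Tassy [22] treat other block times. We adopt the model of [17].
- Neuder et al. [21] and Cartea et al. [8] reposition liquidity using the observed price. Amini and Feinstein [2] analyze pools driven by noisy or stale oracles. Willetts and Harrington [23] study multi-block attacks on pools with changing weights.

Our safety condition is the path deficiency of Angeris and Chitra [3], applied to arbitrary rules. Axiomatic derivations of CFMMs, such as [12], assume path independence, and the optimal mechanisms of [10, 18] are for a single trader. The idea that absence of manipulation constrains price impact appears in Huberman and Stanzl [16]. Theorem 4.1 is in the spirit of Gyöngy's mimicking theorem [15].

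Auction designs [1, 7] use competition within a block to recapture arbitrage profit. They lie outside our model, in which the arbitrageur keeps that profit.

## 2 Preliminaries

There are two assets, $X$ and the numeraire $Y$. We write $\wedge$ and $\vee$ for minimum and maximum. The letters $c$ and $C$ denote universal positive constants, and a subscript $\delta$ marks dependence on $\delta$.

**Definition 2.1 (Value Function).** The *value function* of a set of reserves in $\mathbb R_+^2$ is $V(p)=\inf(px+y)$, taken over the set, for $p>0$. Its *book* is the measure $\ell=-V''$.

Since $V$ is concave, nondecreasing and nonnegative,
$$V(p)=V(0+)+V'(\infty)\,p+\int(p\wedge\pi)\,\ell(d\pi).\tag{1}$$

**Definition 2.2 (CFMM).** The CFMM with book $\ell$ and fee $\gamma\ge0$ has $\ell(d\pi)$ *units* at each price $\pi$. A unit either holds one $X$ and offers it at $\pi e^{\gamma}$, or holds $\pi$ of $Y$ and bids $\pi e^{-\gamma}$ for one $X$. A trade switches its state, and the surplus stays in the reserves as a fee. At the initial price $p_0$, the units with $\pi>p_0$ hold $X$. The budget is therefore $\int(p_0\wedge\pi)\,\ell(d\pi)$.

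This is the usual CFMM in dual coordinates [4]. Its liquidity in the sense of [14] is $L(p)=p^2\,\ell(dp)/dp$.

**Assumption 1.** The price follows $dP=\sigma(P)P\,dW$ with $P(0)=p_0$. The function $\sigma$ is continuous and positive, and from every starting point $P$ is a martingale that never reaches $0$. (Bounded $\sigma$ suffices.)

Let $e_r$ be an independent exponential time of rate $r$, and define
$$G_r(p,\pi)=p\wedge\pi-\mathbb E_p[P(e_r)\wedge\pi].$$
By Tanaka's formula, this is the Green function of $P$. We use the following standard facts [6, Ch. II].

**Observation 1.**

1. $P(e_r)$ has density $2rG_r(p,\pi)/(\sigma(\pi)^2\pi^2)$.
2. $G_r(p,\pi)=\phi(p\wedge\pi)\chi(p\vee\pi)$, where $\phi$ is an increasing and $\chi$ a decreasing positive solution of $\frac12\sigma(p)^2p^2u''=ru$, with $\phi'\chi-\phi\chi'=1$.
3. For $p<p'$, we have $\phi(p)/\phi(p')=\mathbb E_p e^{-rH}$, where $H$ is the hitting time of $p'$.

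Fix a block rate $\lambda$ and a discount rate $\rho<\lambda$, and put $\beta=1-\rho/\lambda$. The time $e_\rho$ is distributed as $e_\lambda$ followed, with probability $\beta$, by a fresh copy of $e_\rho$. Hence
$$G_\rho(p,\pi)=G_\lambda(p,\pi)+\beta\,\mathbb E_p\,G_\rho(P(e_\lambda),\pi).\tag{2}$$

The LP's *belief* $\psi$ is the density of $P(e_\rho)$. This is the time-discounted belief of [14, §3.4]. The class is broad, since every law with mean $p_0$ arises in this way from a generalized martingale diffusion [9].

## 3 Model

**Definition 3.1 (Market Maker).** A market maker holds reserves $(x,y)\in\mathbb R_+^2$, initially worth at most its budget $B$. A *history* $h$ records the trades, messages and timestamps of past blocks. Each history determines a *menu*, which is the set of reserves reachable by any sequence of actions within the next block. The menu contains the current reserves, and $V_h$ denotes its value function. We assume that the rule is measurable and that the infimum defining $V_h$ is attained.

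**Definition 3.2 (System Model).**

1. Blocks arrive as a Poisson process of rate $\lambda$. The price at block $n$ is $P_n$, and $P_0=p_0$.
2. The menu for block $n+1$ is fixed at the end of block $n$. Its value function is $V_n$ and its book is $\ell_n$.
3. In block $n$, an arbitrageur moves the reserves to a point $(x_n,y_n)$ of the menu that minimizes $P_nx+y$. The initial reserves minimize $p_0x+y$ over the first menu.
4. The block may also carry messages, such as a truthful report of $P_n$.

We write $\mathbb E_n$ for expectation given everything up to the end of block $n$.

### 3.1 Manipulation

The market maker cannot verify its inputs, so an attacker can produce any history whatever the true price is.

**Definition 3.3 (Safety and Exposure).** A market maker is *safe* if $V_{h'}\ge V_h$ whenever $h'$ extends $h$. The *exposure* of a market maker is the least $M\ge0$ such that, for every $j\ge 0$, all reserves $(x,y)$ reachable after block $j$ satisfy
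$$P_jx+y\ \ge\ P_jx_j+y_j-M.$$

Safety says that, at any true price, control of many blocks is worth no more than the best trade available now. Exposure is what an attacker can take from a freshly arbitraged pool while the price stands still. A rule that ignores block boundaries, such as a CFMM, is safe, because every attack already fits into one block.

**Observation 2.** A safe market maker has $V_n\ge V_{n-1}$ and $V_n(P_n)=V_{n-1}(P_n)=P_nx_n+y_n$. In particular, $M=0$.

Indeed, $V_n(P_n)\le P_nx_n+y_n=V_{n-1}(P_n)$, because the menu contains the current reserves.

### 3.2 Performance

Write
$$\langle F_n\rangle=(1-\beta)\sum_{n\ge1}\beta^{n-1}\,\mathbb E F_n$$
for the discounted average. Under this average, $P_n$ has density $\psi$.

**Definition 3.4 (Loss, Liquidity and Service).**

1. The loss in block $n$ is $\mathrm{ARB}_n=P_n(x_{n-1}-x_n)+y_{n-1}-y_n$. The loss rate, or LVR, is $\Lambda=\lambda\langle \mathrm{ARB}_n\rangle$.
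2. The liquidity in block $n$ is $L_n=-P_n^2V_{n-1}''(P_n)$, which exists almost surely.
3. Block $n$ is *served* if, after the arbitrage and within the block, a trader can buy $k/P_n$ of $X$ for at most $(1+\varepsilon)k$, and can instead sell that amount for at least $k/(1+\varepsilon)$. The *service level* is $\alpha=\langle\mathbf 1\{n\text{ is served}\}\rangle$.

Item 3 is the success criterion of [14], required in both directions. It measures what is on offer. As in [17], only arbitrage trades drive the state.

## 4 Optimizing Liquidity over All Market Makers

### 4.1 Every Safe Market Maker Is Dominated by a CFMM

**Theorem 4.1.** For every safe market maker with budget $B$, there is a CFMM with no fee such that:

1. its budget is at most $B$;
2. its loss rate is the same;
3. its liquidity $\bar L$ satisfies $\langle L_nf(P_n)\rangle\le\int\bar Lf\psi$ for all measurable $f\ge0$.

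The proof uses a potential that prices each unit of the book. Write $G=G_\rho$ and
$$U(p,\pi)=(p_0\wedge\pi)\,\frac{G(p,\pi)}{G(p_0,\pi)}.$$
At price $p$, a unit at $\pi$ is valued at its initial cost, multiplied by the ratio of its expected future use to its initially expected use. No safe change of the book increases the total.

**Lemma 4.2.** Let $V\le\tilde V$ be value functions with books $\ell$ and $\tilde\ell$, and suppose $V(p)=\tilde V(p)$. Then
$$\int U(p,\pi)\,\tilde\ell(d\pi)\le\int U(p,\pi)\,\ell(d\pi).$$

*Proof.* By Observation 1, $U(p,\pi)$ equals $\pi\chi(p)/\chi(p_0)$ for $\pi\le p\wedge p_0$, and equals the constant $p_0\phi(p)/\phi(p_0)$ for $\pi\ge p\vee p_0$. We claim that $U(p,\cdot)$ is convex on each side of $p$. This is clear if $p=p_0$.

For the other cases, note that a positive martingale started at $\pi$ reaches $\pi'>\pi$ with probability at most $\pi/\pi'$. So $\phi(\pi)/\pi$ is nondecreasing, that is, $\pi\phi'\ge\phi$.

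- Suppose $p>p_0$. On $[p_0,p]$, $U$ is a positive multiple of $\phi/\chi$, whose derivative $1/\chi^2$ is increasing. Also $U/\pi$ is constant below $p_0$ and nondecreasing on $[p_0,p]$, so the slope jumps upward at $p_0$.
- Suppose $p<p_0$. On $[p,p_0]$, $U$ is a positive multiple of $\pi\chi/\phi$. This function is nonincreasing and has second derivative $2(\pi\phi'-\phi)/\phi^3\ge0$. Beyond $p_0$, $U$ is constant, so the slope again jumps upward.

Thus $\nu=-\partial_\pi^2U(p,\cdot)$ is a compactly supported signed measure that is nonpositive away from $p$, and $U(p,\pi)=\int(z\wedge\pi)\,\nu(dz)$. Taking $\pi$ small and then large shows that $\int d\nu>0$ and $\int z\,d\nu>0$. By (1),
$$\int U(p,\pi)\,\ell(d\pi)=\int V\,d\nu-V(0+)\int d\nu-V'(\infty)\int z\,d\nu .$$
Replacing $V$ by $\tilde V$ increases none of the three terms. ∎

*Proof of Theorem 4.1.* Define a book $\bar\ell$ by
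$$G(p_0,\pi)\,\bar\ell(d\pi)=\sum_{n\ge0}\beta^n\,\mathbb E\big[G_\lambda(P_n,\pi)\,\ell_n(d\pi)\big].\tag{3}$$
Iterating (2) shows that if $\ell_n=\ell$ for all $n$, then $\bar\ell=\ell$.

*Budget.* Let $\Phi_n=\int U(P_n,\pi)\,\ell_n(d\pi)\ge0$ and $\omega(\pi)=(p_0\wedge\pi)/G(p_0,\pi)$. By (2),
$$\Phi_n=\int\omega(\pi)G_\lambda(P_n,\pi)\,\ell_n(d\pi)+\beta\,\mathbb E_n\int U(P_{n+1},\pi)\,\ell_n(d\pi).$$
By Observation 2 and Lemma 4.2, the last integral is at least $\Phi_{n+1}$. Iterating and using (3) gives
$$\int(p_0\wedge\pi)\,\bar\ell(d\pi)\ \le\ \Phi_0=\int(p_0\wedge\pi)\,\ell_0(d\pi)\ \le\ V_0(p_0)\le B.$$

*Loss.* Observation 2, the martingale property and (1) give
$$\mathbb E_n\mathrm{ARB}_{n+1}=V_n(P_n)-\mathbb E_nV_n(P_{n+1})=\int G_\lambda(P_n,\pi)\,\ell_n(d\pi).\tag{4}$$
Hence $\Lambda=\rho\int G(p_0,\pi)\,\bar\ell(d\pi)$. The same formula holds for the CFMM with book $\bar\ell$.

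*Liquidity.* Let $\ell_n^{\rm ac}$ be the absolutely continuous part of $\ell_n$. By Observation 1,
$$\mathbb E_n[L_{n+1}f(P_{n+1})]=\int\frac{2\lambda}{\sigma(\pi)^2}\,G_\lambda(P_n,\pi)f(\pi)\,\ell_n^{\rm ac}(d\pi).$$
Using $\ell^{\rm ac}_n$ in place of $\ell_n$ in (3) gives an absolutely continuous measure that is at most $\bar\ell$, and hence at most $\bar\ell^{\rm ac}$. Averaging over $n$ gives part 3. ∎

### 4.2 Consequences for the Convex Program

**Corollary 4.3.** Let $F(p,L)$ be bounded above, and concave and nondecreasing in $L$. Let $\mu\ge0$. The supremum of $\langle F(P_n,L_n)\rangle-\mu\Lambda$ over safe market makers with budget $B$ equals its supremum over CFMMs with budget $B$ and no fee.

*Proof.* Part 3 of Theorem 4.1 says that $\bar L(p)$ is at least the conditional mean of $L_n$ given $P_n=p$. Apply Jensen's inequality. ∎

Taking $F=-1/L$ and $\mu=0$ gives the inefficiency objective of [14, §4]. Taking $F$ proportional to $1-k/L$ and $\mu>0$ gives fee revenue net of LVR, as in [14, §6]. The curves computed there are therefore optimal among all safe market makers.

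## 5 Market-Maker Loss

From now on $\sigma$ is constant. Put
$$s=\frac{\sigma}{\sqrt{2\lambda}},\qquad R=\frac{\sigma}{\sqrt\rho},\qquad q=\frac{s}{s+\varepsilon},$$
and assume $R\le1$ and $\varepsilon\le R/10$. Since $\rho<\lambda$, we have $s<R/\sqrt2$.

Let $\theta>0$ solve $\theta(\theta+1)=1/s^2$. Then $s<1/\theta\le s/(1-s)\le 4s$, and
$$G_\lambda(p,\pi)=\frac{p\wedge\pi}{2\theta+1}\Big(\frac{p\wedge\pi}{p\vee\pi}\Big)^{\theta}.\tag{5}$$
The same formula gives $G_\rho$, with $\theta$ replaced by the root of $\theta_\rho(\theta_\rho+1)=2/R^2$.

The log return $Z=\log(P_{n+1}/P_n)$ has mean $-s^2$. Its density $f$ is proportional to $e^{-(\theta+1)z}$ for $z>0$ and to $e^{\theta z}$ for $z<0$. Overshoots of $Z$ are therefore exponential. For $\pi_-\le P_n\le\pi_+$,
$$\mathbb E_n[P_{n+1}-\pi_+\mid P_{n+1}>\pi_+]=\frac{\pi_+}{\theta},\qquad \mathbb E_n[\pi_--P_{n+1}\mid P_{n+1}<\pi_-]=\frac{\pi_-}{\theta+1}.\tag{6}$$

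### 5.1 A Lower Bound for All Market Makers

**Theorem 5.1.** Consider any market maker with service level $\alpha$ and exposure $M$. Suppose that $\varepsilon_M:=\varepsilon+M/k\le\sqrt\alpha\,R/10$.

1. If $s\le\varepsilon$, then $\displaystyle\Lambda\ge\frac{\alpha\,k\,\sigma^2s}{576\,\varepsilon_M^2}$.
2. If the market maker is safe, then $\Lambda\ge c\,\alpha\,q\,\sigma^2k/\varepsilon$ for every $s$.

Let $v_n=P_n|x_n-x_{n-1}|$ be the arbitrage volume in block $n$. We show that volume is costly and that service forces volume.

**Lemma 5.2.** For any market maker, $\mathbb E_n\mathrm{ARB}_{n+1}\ge\mathbb E_nv_{n+1}/(\theta+1)$.

*Proof.* Write $\mathrm{ARB}_{n+1}=F(Z)$, where $F(z)=px_n+y_n-V_n(p)$ at $p=P_ne^z$. This is a nonnegative convex function of $p$. So $F$ is nonincreasing up to some $z_0\in[-\infty,\infty]$ and nondecreasing afterwards. Also $|F'(Z)|=v_{n+1}$ almost surely. Integrating outward from $z_0$ gives
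$$\mathbb E F(Z)\ge\int|F'(a)|\,\big(\Pr(Z>a)\wedge\Pr(Z<a)\big)\,da.\tag{7}$$
Both tail probabilities are at least $f(a)/(\theta+1)$. ∎

**Lemma 5.3.** If $s\le\varepsilon$ and $\varepsilon_M\le1/8$, then
$$\langle v_n\wedge k\rangle\ge\frac{ks^2}{128\,\varepsilon_M^2}\Big(\alpha-\frac{48\,\varepsilon_M^2}{R^2}\Big).$$

*Proof.* Put $u=2\varepsilon_M\le1/4$, and let block $n$ be served. Suppose that some $j<n$ has $d:=|P_j/P_n-1|\ge u$, and take the last such $j$.

Consider an attacker who starts after block $j$, while the true price stays at $P_j$. The attacker replays blocks $j+1,\dots,n$ and then takes the served trade in the profitable direction. That last trade gains at least $k(d-\varepsilon)$. Since $\mathrm{ARB}_m\ge0$, replaying block $m$ costs at most
$$|P_j-P_m|\,|x_m-x_{m-1}|\le\frac{d+u}{1-u}\,v_m\le\frac{8d}{3}\,v_m.$$
The net gain is at most $M$, and $k(d-\varepsilon)-M\ge kd/2$. So $\sum_{j<m\le n}v_m\ge3k/16$, which implies
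$$\sum_{j<m\le n}(v_m\wedge k)\ge\frac{3k}{16}.\tag{8}$$

Let $b=\log\frac{1+u}{1-u}$, and let $\tau_m$ be the first $i\ge1$ with $|\log(P_{m+i}/P_m)|>b$. Every $m$ in (8) satisfies $m\le n<m+\tau_m$. If no $j$ exists, then $n<\tau_0$. Each $\tau_m$ is independent of the past up to block $m$, and all have the same mean $\bar\tau$. Multiply by $(1-\beta)\beta^{n-1}$ and sum over the served blocks to get
$$\alpha\le(1-\beta)\bar\tau+\frac{16\,\bar\tau}{3k}\,\langle v_n\wedge k\rangle .$$

To bound $\bar\tau$, apply optional stopping to $e^Y-1-Y$, where $Y_i=\log(P_i/P_0)$. This process has drift $s^2$ per block. The overshoots are exponential and $s\le u/2$, so
$$s^2\bar\tau\le(e^b-1-b)+\frac{e^b-1}{\theta}+s^2\le\frac{32u^2}{9}+\frac{32u^2}{21}+\frac{u^2}4\le6u^2.$$
Substituting this bound and $1-\beta=2s^2/R^2$ proves the lemma. ∎

*Proof of Theorem 5.1.* For part 1, combine the two lemmas, using $48\varepsilon_M^2/R^2\le\alpha/2$, $\;1/(\theta+1)\ge8s/9$ and $\lambda s^2=\sigma^2/2$. This also proves part 2 when $s\le\varepsilon$.

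Now let $s>\varepsilon$, and suppose that block $n+1$ is served at price $p$. Almost surely, the line $p'\mapsto p'x_{n+1}+y_{n+1}$ is the tangent to $V_n$ at $p$. The served purchase shows that $V_n$ lies at least $\varepsilon k$ below this tangent at $(1+2\varepsilon)p$. Hence
$$p\,\ell_n\big((p,(1+2\varepsilon)p]\big)\ge k/2.$$
Integrate this against the density of $P_{n+1}$. By (5), $G_\lambda(P_n,\cdot)$ varies by a bounded factor on such an interval. Together with (4), this gives
$$k\,\Pr\nolimits_n(n+1\text{ is served})\le\frac{C\varepsilon\lambda}{\sigma^2}\int G_\lambda(P_n,\pi)\,\ell_n(d\pi)=\frac{C\varepsilon\lambda}{\sigma^2}\,\mathbb E_n\mathrm{ARB}_{n+1}.$$
Averaging over $n$ gives $\Lambda\ge c\alpha\sigma^2k/\varepsilon$. ∎

### 5.2 A Fixed Fee Attains the Bound

The next statement is a non-asymptotic form of the estimate in [17].

**Proposition 5.4.** Let $0<\delta<1$. Consider the CFMM with fee $\gamma=\varepsilon/8$ and constant liquidity $L=16k/\varepsilon$ on the range $|\log(p/p_0)|\le R\log(1/\delta)+\varepsilon$. It satisfies
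$$\alpha\ge1-\delta,\qquad\Lambda\le\frac{Cq\sigma^2k}{\varepsilon},\qquad B\le\frac{CkR}{\varepsilon}\log\frac e\delta .$$

*Proof.* The budget is at most $L$ times the logarithmic width of the range.

Suppose that $|\log(P_n/p_0)|\le R\log(1/\delta)$. Since $\theta_\rho\ge1/R$, this has $\psi$-probability at least $1-\delta$. After arbitrage, the units in $(P_ne^\gamma,P_ne^{2\gamma})$ hold $X$. Their mass is at least $k/P_n$, and they ask at most $P_ne^{3\gamma}\le(1+\varepsilon)P_n$. The units in $(P_ne^{-2\gamma},P_ne^{-\gamma})$ serve sales in the same way.

For the loss, run the pool for an independent geometric number of blocks, so that the final price is $P(e_\rho)$. Let $a$ and $a'$ be the expected total loss and total fees of one unit at $\pi$. Its expected final value is $p_0\wedge\pi-a$. Its final value is also at least $P(e_\rho)\wedge\pi$ plus its fees. So $a+a'\le G(p_0,\pi)$.

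Each fill earns at least $\pi(1-e^{-\gamma})$ in fees. By (6), it loses at most $\pi e^\gamma/\theta$ in expectation. Hence $a\le C(s/\varepsilon)a'$, and so $a\le CqG(p_0,\pi)$. Finally,
$$\Lambda=\rho\int a\,d\ell\le Cq\rho\int G(p_0,\pi)\frac{L}{\pi^2}\,d\pi=Cq\,\frac{\sigma^2L}{2}.\qquad∎$$

### 5.3 Consequences

*Dynamic fees.* Take a CFMM with liquidity $O(k/\varepsilon)$ whose fee is reset, by any rule, within $[0,O(\varepsilon)]$. After arbitrage, only units within relative distance $O(\varepsilon)$ of the price hold the wrong asset, so $M=O(k\varepsilon)$. With constant volatility and fast blocks, such fee policies therefore reduce the loss by at most a constant factor.

*Breaking even.* Requests that arrive at rate $r$ bring in at most $r\varepsilon k$ per unit time. Under the hypotheses of part 1 of Theorem 5.1, a safe market maker can break even only if $\varepsilon^3\ge c\alpha\sigma^2s/r$.

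*The value of trust.* A market maker with ample reserves that trusts its price feed can quote $2k/P_{n-1}$ units at $P_{n-1}e^{\pm\varepsilon/4}$. Its loss is exponentially small in $\varepsilon/s$. Some limit on exposure is therefore necessary.

Equally spaced blocks change the lower bound only by the square root of a logarithm.

**Corollary 5.5.** Suppose that blocks arrive exactly $1/\lambda$ apart, that $s\le\varepsilon$, and that $\varepsilon_M\le c\sqrt\alpha R$. Then
$$\Lambda\ge\frac{c\,\alpha k\sigma^2s}{\varepsilon_M^2\sqrt{\log(2\varepsilon_M/(\alpha s))}}.$$

*Proof.* Now $Z$ is normal with mean $-s^2$ and variance $2s^2$. By log-concavity, its overshoots are stochastically at most those over the threshold $0$. So $\bar\tau\le Cu^2/s^2$, and the proof of Lemma 5.3 gives $\langle v_n\wedge k\rangle\ge c\alpha ks^2/\varepsilon_M^2$.

Within $y$ standard deviations of the mean, the Mills ratio bound shows that both tails in (7) are at least $sf(a)/(y+1)$. Hence
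$$\langle\mathrm{ARB}_n\rangle\ge\frac{s}{y+1}\Big(\langle v_n\wedge k\rangle-2ke^{-y^2/2}\Big).$$
Take $y=C\sqrt{\log(2\varepsilon_M/(\alpha s))}$. ∎

## 6 Market-Maker Capital

### 6.1 Lower Bounds

By (5) applied to $G_\rho$,
$$G(p_0,\pi)\le(p_0\wedge\pi)\,R/\sqrt8.\tag{9}$$

**Corollary 6.1.** Every safe market maker has $\Lambda\le\sigma^2B/(\sqrt8R)$. If $\varepsilon\le\sqrt\alpha R/10$, then $B\ge c\,\alpha\,q\,kR/\varepsilon$.

*Proof.* The proof of Theorem 4.1 gives $\Lambda=\rho\int G(p_0,\pi)\,\bar\ell(d\pi)$ and $\int(p_0\wedge\pi)\,\bar\ell(d\pi)\le B$. Apply (9), and then Theorem 5.1. ∎

For CFMMs the factor $q$ is absent.

**Proposition 6.2.** Every CFMM has $B\ge c\,\alpha\,kR/\varepsilon$, even if its fee is reset adaptively in each block.

*Proof.* Under arbitrage, the units holding $X$ are always those above some threshold. Suppose that a block is served at price $p$. The sale forces the threshold to be at least $(1-\varepsilon)p$. The purchase takes $k/p$ units whose mean price is at most $(1+\varepsilon)p$, so at least half of them lie below $(1+3\varepsilon)p$. Therefore
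$$\frac{\alpha k}{2}\le\int\psi(p)\,p\;\ell\big([(1-\varepsilon)p,(1+3\varepsilon)p]\big)\,dp .$$
By (9), $\psi(p)p\le(p_0\wedge p)/(Rp)$. Exchanging the integrals bounds the right side by $C\varepsilon B/R$. ∎

### 6.2 Recycling Fees Closes the Gap

**Theorem 6.3.** There is a universal $c_0>0$ with the following property. For each $0<\delta<1$ there are $C_\delta,R_\delta>0$ such that, whenever $R\le R_\delta$, some safe market maker has $\alpha\ge1-\delta$ and
$$B\le C_\delta\,\frac{kR}{\varepsilon}\,\max\Big\{q,\ \big(\log(R/\varepsilon)\big)^{-c_0}\Big\}.$$

Once $R/\varepsilon$ is large enough that the maximum equals $q$, Corollary 6.1 shows that this market maker is optimal in both capital and loss, up to a factor depending only on $\delta$. There is no conflict with Theorem 4.1, which concerns infinitesimal trades.

The proof is in Appendix A. The idea is as follows. A pool centered on a moving average of the price needs little capital. Its fees nearly pay for its recentering on average, but not along every path. We stack such pools on geometrically shrinking time scales. Each is thin compared with all slower pools together, so the sure short-run gains of the slower pools cover the fluctuations of the faster ones. The market maker refuses any trade sequence on which this accounting could fail.

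## 7 Conclusion

Among safe market makers, a fixed curve is exactly optimal for the liquidity objectives of [14], and a fixed curve with a fixed fee minimizes arbitrage loss up to a constant. Adaptivity can save capital, by a factor of order $1/q$ over long horizons and never by more. Within this model, a larger improvement in loss or capital requires trusting an input.

Several questions remain. The constant in Theorem 5.1 is not sharp. Theorem 6.3 needs $R/\varepsilon$ to be exponential in a power of $1/q$, and its market maker can be stalled by an atypical or forged path. We do not know whether a polynomial horizon suffices. We have also not treated drift, stochastic volatility, more than two assets, or rebalancing through uninformed trades.

## A Omitted Proof of Theorem 6.3

In this appendix, $m,n,u$ count steps of a walk on a price grid, and $b$ counts blocks. Normalize $p_0=1$, and put $h=\varepsilon/10$ and $\kappa=2/(\theta h)$.

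If $\kappa>1/32$, then $q\ge c$ and Proposition 5.4 suffices. It also suffices if $R/\varepsilon$ is below any threshold depending on $\delta$. So assume that $\kappa\le1/32$, which gives $\kappa\le Cq$, and that $R/\varepsilon$ is large.

### A.1 The Market Maker

Three parameters are fixed in §A.4: a universal constant $A\ge1$, a constant $w_0=w_0(\delta)\ge1$, and a power of four $N=\Theta_\delta((R/\varepsilon)^2)$. We may take $N$ large in terms of $\delta$. Put
$$c_0=\frac1{192A^2},\qquad w(t)=w_0+\log_4\frac Nt,\qquad n_i=\frac N{4^i},\qquad w_i=w(n_i)=w_0+i.$$
The function $t\,w(t)$ is increasing and concave on $(0,N]$.

Define $K_0=g_0=g$, $\;K_i=(1+c_0/w_i)K_{i-1}$ and $g_i=K_i-K_{i-1}$. Let $J$ be the largest index with $n_J\ge\sqrt N$ and $K_J\le g/(16\kappa)$. Choose $g$ so that $K:=K_J=6k$. Since $(1+1/w)^{c_0}\le1+c_0/w\le1+1/w$,
$$\min\Big\{\frac1{24\kappa},\ c_\delta(\log N)^{c_0}\Big\}\le\frac Kg\le\log N.\tag{10}$$

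A *path* is a sequence of at most $N$ steps $\xi_u=\pm1$, with partial sums $S_u$. Define
$$D^0_u=S_u,\qquad D^i_u=\Big(1-\frac1{n_i}\Big)D^i_{u-1}+\xi_u\quad(1\le i\le J),\qquad z_u=\sum_{i=0}^Jg_iD^i_u,$$
all starting from $0$. A path is *$a$-regular* if every window $(m,n]$, of length $t=n-m$, and every $1\le i\le J$ satisfy
$$|S_n-S_m|\le a\sqrt{t\,w(t)},\tag{R1}$$
$$\sum_{m<u\le n}D^i_{u-1}\xi_u\le a^2w_i\sqrt{n_i(t\vee n_i)}+2\kappa t.\tag{R2}$$

For $i\ge1$, $D^i_n$ is the average of $S_n-S_{(n-t)\vee0}$ over a geometric $t$ of mean $n_i$. So (R1) and Jensen's inequality give
$$|D^i_n|\le a\sqrt{n_iw_i}\qquad(0\le i\le J).\tag{11}$$
It follows that appending one step to an $A$-regular path of length less than $N$ gives a $2A$-regular path.

The state of the market maker is a $2A$-regular path, initially empty. A trader may append any number of steps, provided the path stays $2A$-regular. In step $u$, the market maker sells $z_u-z_{u-1}$ of $X$ (or buys, if this is negative) at the price $1+hS_u$. By (R1), these prices lie in $(1/2,3/2)$ if $R_\delta$ is small. By (11),
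$$|z_u-z_{u-1}-K\xi_u|\le KN^{-1/5}.\tag{12}$$

A trader may also take part of a step. That step must then be completed, or undone at the price of the level where it began, before any other is taken. Undoing a step only adds $Y$ to the reserves. So every reachable state is a convex combination of the reserves of two consecutive paths, plus a nonnegative amount of $Y$.

The rule ignores block boundaries, so the market maker is safe.

### A.2 Margin and Budget

**Lemma A.1.** On a $2A$-regular path, every window satisfies
$$Q(m,n):=\sum_{m<u\le n}(S_u-S_m)(z_u-z_{u-1})\ge\frac{gt}8.$$

*Proof.* Let $a=2A$, and write $Q=\sum_i g_iQ^i$, where $Q^i$ is the same sum with $D^i$ in place of $z$. Then $Q^0=\frac12((S_n-S_m)^2+t)$. For $i\ge1$, the recursion for $D^i$ and summation by parts give two expressions:
$$Q^i=Q^0-\frac1{n_i}\sum_{m<u\le n}(S_u-S_m)D^i_{u-1}=(S_n-S_m)D^i_n-\sum_{m<u\le n}D^i_{u-1}\xi_u.$$
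Let $j\le J$ be the largest index with $n_j\ge t$.

For $1\le i\le j$, use the first expression with (R1) and (11). Since $t\,w(t)\le n_jw_j\le2^{-(j-i)}n_iw_i$,
$$Q^i\ge t/2-a^2\,t\,w_i\,2^{-(j-i)/2}.$$

For $i>j$, use the second expression with (R1), (R2) and (11). Since $w(t)\le w_i$ and $n_{j+1}<t$,
$$Q^i\ge-2a^2w_i\sqrt{n_it}-2\kappa t\ge-2a^2\,t\,w_i\,2^{-(i-j-1)}-2\kappa t.$$

Now $g_iw_i=c_0K_{i-1}$. This is at most $c_0K_j$ for $i\le j$, and at most $c_0K_j(3/2)^{i-j-1}$ for $i>j$. Summing the two geometric series gives
$$Q\ge K_jt\Big(\frac12-12a^2c_0\Big)-2\kappa Kt\ge\frac{gt}4-\frac{gt}8.\qquad∎$$

By (11) and $g_i\le(3/2)^ig$, we have $|z_n|\le z^*:=Cg\sqrt{Nw_0}$. The net inflow of $Y$ along a path is $z_n+hQ(0,n)\ge-z^*$. So initial reserves $(z^*,z^*)$ keep the market maker solvent. By Lemma A.1, they also admit no arbitrage at $p_0$. The budget is
$$B=2z^*\le C_\delta\,\frac gK\cdot\frac{kR}{\varepsilon}.$$
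With (10), this is the bound claimed in the theorem.

### A.3 The Arbitrageur's Choice

Suppose that the current path has length $m$ and the true price is $1+hp$, where $p$ is not an integer. The *direct extension* steps toward $p$ for as long as the next level lies strictly between the current level and $p$.

**Lemma A.2.** If the direct extension is allowed and $|p-S_m|\le\log^2N+1$, then it is the arbitrageur's unique optimal action.

*Proof.* An extension to length $n=m+t$ changes the value of the reserves by $hF$, where
$$F=\sum_{m<u\le n}(S_u-p)(z_u-z_{u-1})=Q(m,n)-(p-S_m)(z_n-z_m).$$
The arbitrageur minimizes $F$. By (12), $z_u-z_{u-1}$ has the sign of $\xi_u$. So the direct extension is the unique best monotone extension, and it has $F\le0$.

Suppose $t\le\log^8N$. By (12), $F$ differs by less than $K/4$ from the main term
$$\tfrac K2\big((S_n-p)^2-(S_m-p)^2+t\big).$$
Among monotone extensions, the direct one minimizes this term. A non-monotone extension is at least two steps longer than the monotone one with the same endpoint. Its main term therefore exceeds that of the direct extension by at least $K$, so it is strictly worse.

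Suppose $t>\log^8N$. Then $|D^i_n-D^i_m|\le C\sqrt{t\log N}$ for each $i$. For $n_i\le t$ this follows from (11). For $n_i>t$ it follows from the recursion, (R1) and (11). By Lemma A.1 and (10),
$$F\ge\frac{Kt}{8\log N}-CK\sqrt t\,\log^{5/2}N>0.$$

Partial steps give convex combinations of these outcomes and cannot do better. ∎

### A.4 True Prices Give Regular Paths

Define the *ideal walk* by taking the direct extension in every block, ignoring regularity and length. Stop it, setting later steps to $0$, if it reaches a price outside $(1/2,3/2)$. Let $b(u)$ be the block in which step $u$ occurs, and put
$$\tilde S_u=\mathbb E\big[(P_{b(u)}-1)/h\ \big|\ \xi_1,\dots,\xi_u\big],\qquad o_u=\tilde S_u-S_u,$$
with $\tilde S_0=0$. Both stay constant after the walk stops.

The price stays bounded between blocks $b(u)$ and $b(u+1)$, and its overshoot is integrable. So $\tilde S$ is a martingale, by optional stopping. Given the preceding blocks, step $u$ occurs in a given block exactly when that block's price passes the level $1+hS_u$. Hence (6) gives $|o_u|\le\kappa$. In particular, the increments of $\tilde S$ are at most $2$ in absolute value.

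**Regularity.** We use a discrete form of Lévy's modulus of continuity. Let $(Y_u)_{u\le N}$ be a martingale with increments bounded by $1$, and let $w\ge1$. With probability at least $1-3e^{-w}$, every window satisfies
$$|Y_n-Y_m|\le A_0\sqrt{t\,(w+\log_4(N/t))},\tag{13}$$
where $A_0$ is universal. To prove this, apply Azuma's inequality to each dyadic interval of length $2^l$, with threshold $3\sqrt{2^l(w+\log_4(N/2^l))}$, and take a union bound. Every window is a union of at most two dyadic intervals of each length $2^l\le t$, and the thresholds sum to (13).

Set $A=3A_0+1$. Apply (13) to $\tilde S/2$ with $w=w_0$. For each $1\le i\le J$, apply it with $w=w_i$ to
$$\sum_u\frac{\hat D^i_{u-1}(\tilde S_u-\tilde S_{u-1})}{2A\sqrt{n_iw_i}},$$
where $\hat D^i$ is $D^i$ truncated at $\pm A\sqrt{n_iw_i}$. Choose $w_0$ so that the total failure probability, which is at most $5e^{-w_0}$, is at most $\delta/8$.

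On the good event, (R1) holds with $a=A$. So the walk does not stop within $N$ steps, and by (11) the truncation has no effect. Summation by parts gives
$$\sum_{m<u\le n}D^i_{u-1}\xi_u=\sum_{m<u\le n}D^i_{u-1}(\tilde S_u-\tilde S_{u-1})-D^i_no_n+D^i_mo_m+\sum_{m<u\le n}o_u(D^i_u-D^i_{u-1}).$$
By (13), the first sum on the right is at most $3A_0A\,w_i\sqrt{n_i(t\vee n_i)}$. The two boundary terms total at most $2\kappa A\sqrt{n_iw_i}$. The last sum is at most $2\kappa t$, because $|D^i|\le n_i$ implies $|D^i_u-D^i_{u-1}|\le2$. So (R2) holds with $a=A$.

**Short runs.** Given that a block's price passes one level, it passes the next with probability at most $\kappa$, by (6) and Markov's inequality. So, except with probability $N\kappa^{\log^2N-1}\le\delta/8$, no block that starts within the first $N$ steps makes more than $\log^2N$ steps.

**Number of steps.** Let $b^*=\lceil(\lambda/\rho)\log(2/\delta)\rceil$. Let $T_b$ be the number of nonzero steps through block $b$, and let $p_b=(P_b-1)/h$. The process
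$$\sum_{u\le T_b}(S_u-p_b)\xi_u=\tfrac12\big((S_{T_b}-p_b)^2-p_b^2+T_b\big)$$
is a supermartingale in $b$ that starts at $0$. Indeed, the change in $p_b$ contributes a martingale increment, and each new term is negative. For small $R_\delta$, it follows that
$$\mathbb E\,T_{b^*}\le\mathbb E\,p_{b^*}^2=\frac{(1-2s^2)^{-b^*}-1}{h^2}\le C_\delta\Big(\frac R\varepsilon\Big)^2.$$
By Markov's inequality, we can choose $N=\Theta_\delta((R/\varepsilon)^2)$ with $\Pr(T_{b^*}\ge N)\le\delta/8$.

**Service.** With probability at least $1-\delta/2$, all three good events hold. By Lemma A.2 and induction, the arbitrageur then follows the ideal walk through block $b^*$.

At the end of each such block, the path is $A$-regular and has length less than $N$, so both next steps are allowed. By (12), each trades at least $3k\ge k/P_b$ of $X$. Each is priced within $2h=\varepsilon/5$ of $P_b$, and $P_b\ge1/3$. So the block is served, and
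$$\alpha\ge(1-\delta/2)(1-\beta^{b^*})\ge1-\delta.\qquad∎$$
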